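\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathcal{X}_k}

\title{Maximum independent sets in subcubic graphs: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harutyunyan, Lampis, Lozin and Monnot proved that a maximum independent set can be found in polynomial time in subcubic graphs without large apples with a long stem.
We give a short proof, which also allows vertex weights: every such graph is claw-free, has bounded tree-width, or can be reduced along a cut with at most two edges.
\end{abstract}

\section{Introduction}

A set of pairwise non-adjacent vertices of a graph is called {\it independent}. Finding a largest one is NP-hard even if the graph is {\it subcubic}, i.e.\ has no vertex of degree more than 3 \cite{GJS}. Forbidding a connected induced subgraph does not remove the hardness unless that subgraph is a path or a {\it tripod} $S_{i,j,k}$, the union of three paths of lengths $i,j,k$ with a common end \cite{Alekseev}. For the smallest tripod, the {\it claw} $S_{1,1,1}$, polynomial-time algorithms were found by Minty \cite{Minty} and Sbihi \cite{Sbihi}. For $S_{2,2,2}$-free subcubic graphs, one was found by Lozin, Monnot and Ries \cite{LMR}.

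Wider classes arise from forbidding graphs that contain a long cycle. The {\it apple} $A_t$, $t\ge 4$, is a cycle of length $t$ with a pendant vertex. The {\it apple with a long stem} $A^*_t$ is a cycle of length $t$ with a pendant path of two vertices. Lozin, Milani\v{c} and Purcell \cite{LMP} solved the problem for $(A_k,A_{k+1},\ldots)$-free graphs of bounded degree. Harutyunyan, Lampis, Lozin and Monnot \cite{HLLM} then solved it for $(A^*_k,A^*_{k+1},\ldots)$-free subcubic graphs, and hence for $S_{2,k,k}$-free subcubic graphs. Their proof builds on the algorithm of \cite{LMR}. One long case analysis finds a large cycle with a 6-cycle attached to it, and a second one removes this configuration using a list of special reductions.

Since then, polynomial-time algorithms have been obtained for every forbidden tripod in graphs of bounded degree \cite{ACDR} and in graphs without large bicliques \cite{ACDPR,CR}. They rely on extended strip decompositions and on the three-in-a-tree theory of Chudnovsky and Seymour \cite{CS}. Their statements do not cover the class studied in \cite{HLLM}, which contains all tripods.

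In this paper we reprove the theorem of \cite{HLLM} without the case analyses, the algorithm of \cite{LMR} or strip decompositions. The key fact is that two edges suffice to cut the centre of a claw off from any distant large induced cycle. The proof works for weighted graphs, and a small change extends it to stems of any fixed length.

Several ingredients have precedents. The plan of reducing to claw-free graphs and graphs of bounded tree-width comes from \cite{LMP}, and a claw-free core is also central to \cite{ACDR}. Paths that meet a large cycle in triangles, and the rerouting of the cycle through them, appear in \cite{HLLM} under the name of quasi-chords. Replacing one side of a cut by a small weighted gadget is a standard technique (see e.g.\ \cite{FOS,TV}). Our contribution is Lemma~\ref{lem:cut}, which makes these ingredients sufficient.

\section{Preliminaries}
\label{sec:pre}

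Graphs are finite and simple, and their vertices have non-negative integer weights. We write $\alpha(G)$ for the largest weight of an independent set in $G$. For $U\subseteq V(G)$, the subgraph induced by $U$ is $G[U]$, the set of vertices outside $U$ with a neighbour in $U$ is $N(U)$, and $N[U]=U\cup N(U)$. Paths and cycles are identified with their vertex sets when convenient. A graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to $H$. We fix $k\ge 4$ and denote the class of $(A^*_k,A^*_{k+1},\ldots)$-free subcubic graphs by $\X$.

Apart from Menger's theorem, we use three standard results.
\begin{itemize}
\item[(R1)] For weighted claw-free graphs, $\alpha$ can be computed in polynomial time \cite{Minty,FOS}.
\item[(R2)] For weighted graphs of bounded tree-width, $\alpha$ can be computed in polynomial time \cite{AP,Bodlaender}.
\item[(R3)] The tree-width of a subcubic graph with no induced cycle of length at least $p$ is bounded by a function of $p$ \cite{BT}.
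\end{itemize}

A {\it cut} is a partition of $V(G)$ into two non-empty {\it sides}, and its edges are the edges between the sides. We call a cut {\it reducible} if it has at most one edge, or if it has two edges and each side has at least three vertices.

\medskip
{\it Outline of the proof}. There are two steps.
\begin{itemize}
\item[1.] In Section~\ref{sec:to} we show that a graph in $\X$ with no reducible cut is claw-free or has bounded tree-width.
\item[2.] In Section~\ref{sec:destroy} we remove a reducible cut by solving the problem recursively on its smaller side and replacing that side with at most two vertices.
\end{itemize}

\section{From claws to small cuts}
\label{sec:to}

A {\it hat} of an induced cycle $C$ is a vertex outside $C$ whose neighbours on $C$ are exactly the two ends of an edge. This edge is the {\it base} of the hat.

\begin{lemma}\label{lem:hat}
Let $C$ be an induced cycle of length at least $2k$ in a graph $G\in\X$, and let $D$ be a component of $G-N[C]$ with at least two vertices. Then every vertex of $N(D)$ is a hat of $C$.
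\end{lemma}

\begin{proof}
Let $x\in N(D)$, let $y\in D$ be a neighbour of $x$, and let $y'\in D$ be a neighbour of $y$. Then $x$ lies outside $C$ and has one or two neighbours on $C$. If it has one, then $C$ with the stem $x,y$ is a forbidden subgraph. If it has two non-adjacent ones, then $x$ and the longer part of $C$ between them form an induced cycle of length more than $k$. Since $x$ already has three neighbours, it is not adjacent to $y'$, so this cycle with the stem $y,y'$ is a forbidden subgraph.
\end{proof}

The main lemma follows by applying Lemma~\ref{lem:hat} twice.

\begin{lemma}\label{lem:cut}
Let $C$ be an induced cycle of length at least $6k$ in a graph $G\in\X$, and let $v$ be the centre of an induced claw. If $v$ is at distance at least $3$ from $C$, then some cut with at most two edges separates $v$ from $C$.
\end{lemma}

\begin{proof}
Otherwise, Menger's theorem gives three edge-disjoint paths from $v$ to $C$. No vertex is internal to two of them, because $G$ is subcubic. Stop each path at its first vertex in $N[C]$, which is an internal vertex, and shorten it along chords. We obtain induced paths $P_1,P_2,P_3$ from $v$ to vertices $z_1,z_2,z_3\in N(C)$, any two of which share only $v$ (see Figure~\ref{fig:fan}). Let $H=G[P_1\cup P_2\cup P_3]$.

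\medskip
{\it The graph $H$ has no triangle.} Indeed, $v$ is in no triangle, since its three neighbours are pairwise non-adjacent. A triangle avoiding $v$ cannot lie within one of the induced paths $P_i$, so some $P_i$ contains exactly one of its vertices. This vertex has two neighbours in the triangle and at least two more in $P_i\cup C$, which is impossible.

\medskip
The component of $G-N[C]$ containing $v$ also contains the neighbours of $v$. Hence $z_1,z_2,z_3$ are hats of $C$ by Lemma~\ref{lem:hat}. Their bases are disjoint, since a vertex of $C$ has at most one neighbour outside $C$. Deleting the three base edges therefore splits $C$ into three paths, each with at least two vertices. The longest one, $Q$, has at least $2k$ vertices, and we may assume that it runs from the base of $z_1$ to the base of $z_2$. Let $R$ be a shortest path from $z_1$ to $z_2$ in $G[P_1\cup P_2]$. There are only two edges between $H$ and $Q$, joining $z_1$ and $z_2$ to the respective ends of $Q$. Thus $C'=Q\cup R$ is an induced cycle of length at least $2k$.

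The two vertices in the base of $z_3$ have no neighbours other than $z_3$ and vertices of $C-Q$. So they belong to a component $D'$ of $G-N[C']$. Walk in $H$ from $z_3$ to $z_1$, and let $x$ be the first vertex that belongs to $N[C']$. Then $x\in N(D')$, so $x$ is a hat of $C'$ by Lemma~\ref{lem:hat}. In particular $x\ne z_1,z_2$, and hence $x$ has no neighbour in $Q$. Therefore its base lies in $R$, and $H$ has a triangle, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,vertex/.style={circle,fill=black,inner sep=1.5pt}]
\draw (0,0) circle (2cm);
\draw[line width=1.6pt] (-10:2) arc (-10:190:2);
\foreach \a in {190,210,260,280,330,350} \node[vertex] (c\a) at (\a:2) {};
\node[vertex,label=above:$v$] (v) at (0,0.7) {};
\node[vertex,label=below right:$z_1$] (z1) at (200:1.5) {};
\node[vertex,label=below left:$z_2$] (z2) at (340:1.5) {};
\node[vertex,label=right:$z_3$] (z3) at (270:1.5) {};
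\draw[line width=1.6pt] (c190)--(z1) (z2)--(c350);
\draw[line width=1.6pt,dashed] (z1)--(v)--(z2);
\draw[dashed] (v)--(z3);
\draw (z1)--(c210) (z2)--(c330) (c260)--(z3)--(c280);
\node at (0,2.3) {$Q$};
\node at (-0.95,0.35) {$P_1$};
\node at (0.95,0.35) {$P_2$};
\node at (0.3,-0.4) {$P_3$};
\end{tikzpicture}
\caption{Three paths ending in hats of $C$, with $C'$ in bold. In general there may also be edges between the paths.}
\label{fig:fan}
\end{figure}

\begin{lemma}\label{lem:structure}
If $G\in\X$ has no reducible cut, then $G$ is claw-free or its tree-width is bounded by a function of $k$.
\end{lemma}

\begin{proof}
Let $v$ be the centre of an induced claw, and let $B$ be the set of vertices at distance at most 2 from $v$, so that $|B|\le 10$. Suppose that $G-B$ has an induced cycle $C$ of length at least $6k$, and take the cut given by Lemma~\ref{lem:cut}. As $G$ has no reducible cut, all degrees are at least 2, and so at least three edges leave any set of one or two vertices that contains $v$. Hence the side containing $v$ has at least three vertices. So does the side containing $C$, and the cut is reducible, a contradiction.

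Thus $G-B$ has bounded tree-width by (R3), and putting $B$ back increases the tree-width by at most 10.
\end{proof}

\section{Destroying small cuts}
\label{sec:destroy}

\subsection{The reduction}

\begin{lemma}\label{lem:reduction}
Let $G\in\X$ have weights in $\{0,\ldots,W\}$, and let $U$ be a side of a reducible cut with as few edges as possible. Given the values of $\alpha$ on at most four specified induced subgraphs of $G[U]$, we can compute in polynomial time a graph $G'\in\X$ and the difference $\alpha(G)-\alpha(G')$, where $G'$ has at most $|V(G)|-|U|/3$ vertices and weights in $\{0,\ldots,W\}$.
\end{lemma}

\begin{proof}
We shall lower some weights. Any weight that becomes negative is reset to 0 at the end, which does not affect $\alpha(G')$.

\medskip
{\it Case} 1: the cut has at most one edge. Let $G'=G-U$. If the cut has an edge $sa$ with $a\in U$, lower the weight of $s$ by $\alpha(G[U])-\alpha(G[U]-a)$, which is the loss inside $U$ caused by choosing $s$. Then $\alpha(G)=\alpha(G')+\alpha(G[U])$.

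\medskip
{\it Case} 2: the cut has two edges $sa$ and $tb$, with $a,b\in U$. Now no cut of $G$ has fewer than two edges, and so $G[U]$ is connected. Also $a\ne b$, as otherwise at most one edge would leave $U\setminus\{a\}$. Similarly, $s\ne t$.

For $i,j\in\{0,1\}$, let $f_{ij}$ be the value of $\alpha$ on $G[U]$ with $a$ deleted if $i=1$ and with $b$ deleted if $j=1$. Put
\[
p=f_{00}-f_{10},\qquad q=f_{00}-f_{01},\qquad r=f_{00}-f_{10}-f_{01}+f_{11},
\]
so that $f_{ij}=f_{00}-pi-qj+rij$. We obtain $G'$ from $G-U$ by joining $s$ to $t$ with a new path.
\begin{itemize}
\item If $r\le 0$, the path has two internal vertices, each of weight $-r$, and we lower the weights of $s$ and $t$ by $p$ and $q$, respectively.
\item If $r>0$, the path has one internal vertex, of weight $r$, and we lower the weights of $s$ and $t$ by $p-r$ and $q-r$, respectively.
\end{itemize}
Let $I$ be an independent set of $G-U$, and let $i$ and $j$ indicate whether $s\in I$ and $t\in I$. The best extension of $I$ into $U$ adds $f_{ij}$ to its weight. In $G'$, the change of weights and the best extension into the new path together add
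\[
-r(1-ij)-pi-qj\qquad\text{or}\qquad r(1-i)(1-j)-(p-r)i-(q-r)j,
\]
respectively. In both cases this equals $f_{ij}-f_{00}+|r|$. Hence $\alpha(G)=\alpha(G')+f_{00}-|r|$.

The number of vertices drops by at least $|U|-2\ge |U|/3$. Each of $p$, $q$, $p-r=f_{01}-f_{11}$ and $q-r=f_{10}-f_{11}$ is the loss caused by deleting one vertex, and so lies between 0 and $W$. Thus no weight increases, and $|r|\le W$.

Finally, let $P$ be a shortest path from $a$ to $b$ in $G[U]$. Since $a\ne b$, the induced subgraph $G-(U\setminus P)$ is isomorphic to $G'$ or to a subdivision of $G'$. Every subdivision of a forbidden apple contains a forbidden apple as an induced subgraph. Therefore $G'\in\X$.
\end{proof}

\subsection{Applying the reduction}

\begin{lemma}\label{lem:algorithm}
For weighted graphs $G\in\X$, the value $\alpha(G)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
While the graph has a reducible cut, find one with the fewest edges by trying all sets of at most two edges. Apply Lemma~\ref{lem:reduction} to its smaller side, computing the required values of $\alpha$ recursively. When no reducible cut remains, use (R1) if the graph is claw-free and (R2) otherwise, as Lemma~\ref{lem:structure} allows.

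The largest weight never grows, so we may count arithmetic operations as single steps. On a graph with $n$ vertices there are at most $n$ reductions, so the work outside recursive calls is at most $cn^d$ for some constants $c$ and $d\ge 5$. Let $n_1,n_2,\ldots$ be the sizes of the sides that are replaced. Then $n_i\le n/2$, and $\sum_i n_i\le 3n$ by Lemma~\ref{lem:reduction}. By induction on $n$, the total work is at most $4cn^d$, because
\[
cn^d+4\sum_i 4cn_i^d\ \le\ cn^d+16c\cdot 3n\cdot (n/2)^{d-1}\ \le\ 4cn^d. \qedhere
\]
\end{proof}

To find an optimal set, examine the vertices one by one and delete each vertex whose removal leaves $\alpha$ unchanged. Every vertex of the remaining graph belongs to all of its optimal sets, so the remaining vertices form an optimal set.

\section{Conclusion}

We have proved the theorem of \cite{HLLM}, which is the case of unit weights in the following statement.

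\begin{theorem}\label{thm:main}
For every fixed $k$, an independent set of maximum weight in an $(A^*_k,A^*_{k+1},\ldots)$-free subcubic graph can be found in polynomial time.
\end{theorem}

The tripod $S_{2,k,k}$ is an induced subgraph of $A^*_t$ whenever $t\ge 2k+2$, so we also recover the corollary drawn in \cite{HLLM}.

\begin{corollary}
For every fixed $k$, an independent set of maximum weight in an $S_{2,k,k}$-free subcubic graph can be found in polynomial time.
\end{corollary}

We end with a supplement showing that the method does not depend on the length of the stem.

\begin{theorem}\label{thm:stems}
For every fixed $\ell\ge 2$, Theorem~\ref{thm:main} remains true if the stems of the forbidden apples have $\ell$ vertices instead of two.
\end{theorem}

\begin{proof}
Let $m=2^\ell$. Lemma~\ref{lem:hat} holds for components $D$ with at least $m$ vertices. Indeed, at most $2+4+\dots+2^{\ell-1}<m$ vertices of $D$ are within distance $\ell-1$ of $x$ in $G[D\cup\{x\}]$. So some induced path starts at $x$ and continues with $\ell$ vertices of $D$, and it supplies the stem in both cases.

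Lemma~\ref{lem:cut} holds if $v$ is at distance at least $2m+2$ from $C$. Define the paths $P_i$, the hats $z_i$, the triangle-free graph $H$ and the cycle $C'$ as before. Let $T$ consist of the last $m$ vertices of $P_3$; they are at distance at least $m+2$ from $v$. If $T$ has no neighbour in $P_1\cup P_2$, then $T\subseteq D'$ and the proof ends as before.

Otherwise, say $u\in P_1$ has a neighbour in $T$, so that $u$ is at distance at least $m+1$ from $v$. Redefine $R$ as a shortest path from $z_1$ to $z_3$ in the subgraph induced by $T$ and the part of $P_1$ from $u$ to $z_1$. Redefine $Q$ as the longer path left by deleting the base edges of $z_1$ and $z_3$ from $C$. Then $C'=Q\cup R$ is an induced cycle of length at least $3k$. By the distance bounds and because $P_1$ is induced, the first $m$ vertices of $P_1$ lie outside $N[C']$. Hence the first vertex of $P_1$ in $N[C']$ is a hat of $C'$. It is not $z_1$, so its base lies in $R$, and $H$ has a triangle, a contradiction.

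In Lemma~\ref{lem:structure}, let $B$ consist of the vertices at distance at most $2m+1$ from $v$; its size is bounded in terms of $\ell$. Section~\ref{sec:destroy} needs no change.
\end{proof}

With $k=2\ell+2$, Theorem~\ref{thm:stems} covers all $S_{\ell,\ell,\ell}$-free subcubic graphs. This gives an elementary proof of the tractability conjectured in \cite[Conjecture~1]{HLLM} and first established in \cite{ACDR}. Unlike the proof in \cite{ACDR}, ours is specific to maximum degree 3.

\end{document}
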